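# Ultimate limits of sequential hypothesis testing for continuously-monitored quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an open quantum system that follows one of two dynamics, and ask how soon the true one can be identified from the light it emits. Existing sequential tests are optimal only for a given detector. Here we optimize over all measurements of the collected field, with arbitrary losses, and find the shortest stopping time to leading order in the small-error limit. The result covers stable Gaussian systems and finite-dimensional systems with a unique full-rank steady state. The limit is set by the relative entropy rate of the output field, for which we prove a Stein lemma and, in the Gaussian case, an explicit spectral formula. For finite-dimensional systems we also determine the limit with feedback. In an optomechanical example the gain over the homodyne sequential test grows without bound as the probe is weakened.

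## 1 Introduction

Optomechanical devices, atomic ensembles and single emitters are read out through the light that leaves them [1, 2]. When such a sensor must decide between two hypotheses, the cost is the time spent observing it. Sequential strategies reduce this cost by stopping as soon as the evidence suffices.

For independent and identically distributed (IID) samples, Wald showed that an error $\epsilon$ requires about $\log(1/\epsilon)/D(p_1\|p_0)$ samples on average when $p_1$ is true [3]. The same law holds with the quantum relative entropy for copies of a state [4, 5], and there is a counterpart for memoryless channels [6].

Building on Tsang's likelihood-ratio equations [7], Gasbarri, Bilkis, Roda-Salichs and Calsamiglia [8] brought sequential testing to continuously monitored systems. They fix a detector and assume that the log-likelihood ratio of its record grows at a rate $\mu_k$ under hypothesis $h_k$. They conclude that the sequential probability ratio test (SPRT) is asymptotically the best way to process that record, with mean duration $\log(1/\epsilon)/\mu_k$. Ref. [9] implemented the test in a spin-noise sensor and expressed the rates through the photocurrent spectrum. Ref. [8] leaves three questions open: the limit over all measurements, photon counting, and feedback.

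Related results do not settle these questions. Two-sided master equations give fidelity bounds at a fixed time when the whole environment is accessible [10, 11]. Salzmann, Lami, Plenio and Huelga [12] found the fixed-time Stein exponent for an experimenter who controls the system itself but does not observe its environment. Stein lemmas for correlated lattice states use a product alternative [13], factorization or cumulant conditions [14, 15], or gauge invariance [16]. An output field has infinitely many modes in every time window, and back-action generally squeezes it.

Here we show that the optimal mean stopping time is

$$
\mathbb E_k[\tau]\sim\frac{\log(1/\epsilon)}{Q_k},\qquad Q_k=\lim_{t\to\infty}\frac1t D(\rho_k^t\|\rho_{\bar k}^t),\tag{1}
$$

where $\rho_k^t$ is the state of the light collected up to time $t$, $D$ is the quantum relative entropy, and $\bar k=1-k$. A single strategy attains (1) under both hypotheses. For finite-dimensional systems we extend the result to feedback, and we prove the growth assumption of [8] for every standard detector, including photon counters.

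Secs. 2 and 3 describe the tests and the physical models. Sec. 4 states the results and applies them to optomechanical sensors, and Sec. 5 gives an outlook. The proofs are in the appendices.

## 2 Hypothesis testing

Let $P_k$ and $\mathbb E_k$ denote probability and expectation under $h_k$. A sequential strategy stops at a time $\tau$ and returns $d\in\{0,1\}$. It belongs to the class $\mathbf C(\alpha_0,\alpha_1)$ if

$$P_0(d=1)\le\alpha_1,\qquad P_1(d=0)\le\alpha_0 .$$

We put $a_k=\log(1/\alpha_k)$ and $a=\max(a_0,a_1)$. The *small-error limit* means $a\to\infty$ with $a_0/a_1$ bounded away from $0$ and $\infty$.

Given a record with log-likelihood ratio $\ell_t=\log(p_1/p_0)$, the SPRT stops at the first time $\tau_{\rm s}$ at which $\ell_t\notin(-a_0,a_1)$ and decides by the sign of $\ell_t$. It belongs to $\mathbf C(\alpha_0,\alpha_1)$ by Wald's inequalities [3].

Our results also apply to the *strong error conditions* of [4, 8], which bound the posterior error of every record by $\epsilon_k$. For fixed priors these conditions imply $\alpha_k=O(\epsilon_k)$, and an SPRT meets them with $a_k=\log(1/\epsilon_k)+O(1)$.

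We need two notions for tests of fixed duration $t$.

- A family of tests *attains the rate $R$ for $h_k$* if it accepts with probability tending to one under $h_k$, and with probability at most $e^{-Rt}$ under $h_{\bar k}$ for large $t$.
- A family *separates* the hypotheses if both errors are at most $e^{-ct}$ for some $c>0$ and all large $t$.

For any event $\mathcal E$ of the record, data processing and a change of measure give

$$D(P_1\|P_0)\ge P_1(\mathcal E)\log\frac1{P_0(\mathcal E)}-\log2,\tag{2}$$

$$P_1(\ell\le x)\le P_1(\mathcal E^c)+e^xP_0(\mathcal E).\tag{3}$$

## 3 Continuously-monitored quantum systems

Under $h_k$ the system has Hamiltonian $H_k$ and couples through operators $L_{k,1},\dots,L_{k,M}$ to $M$ white-noise fields in vacuum [2]. Its unconditional generator is

$$\mathcal L_k(\varrho)=-i[H_k,\varrho]+\sum_j\Big(L_{k,j}\varrho L_{k,j}^\dagger-\tfrac12\{L_{k,j}^\dagger L_{k,j},\varrho\}\Big).$$

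Only the first $m$ output fields are collected. The others describe thermal baths and detection losses.

The system starts in its steady state, so every window of length $t$ of the collected field is in the same state $\rho_k^t$. This is a density operator on the Fock space over $L^2([0,t],\mathbb C^m)$.

A strategy is *passive* if it acts only on the collected light. It may use adaptive local oscillators, quantum memories and collective measurements. For such a strategy, the event $\{\tau\le t,\ d=j\}$ has probability $\mathrm{Tr}\,\rho_k^t\Pi$, for an operator $0\le\Pi\le1$ that does not depend on $k$.

### 3.1 Finite-dimensional systems and feedback

Our first family of models is defined by the following condition.

**(F)** *The system is finite-dimensional, and each $\mathcal L_k$ has a unique steady state $\sigma_k$, which has full rank.*

Every state then converges exponentially to $\sigma_k$ [17]. Hence for $\varepsilon\in(0,1)$ there is an integer $w(\varepsilon)=O(1+\log(1/\varepsilon))$ such that

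$$(1-\varepsilon)\sigma_k\le e^{w(\varepsilon)\mathcal L_k}(\varrho)\le(1+\varepsilon)\sigma_k\quad\text{for all states }\varrho\text{ and }k=0,1.\tag{4}$$

To include feedback, call a *protocol* any hypothesis-independent procedure that stops at a possibly random time and returns one of finitely many outcomes. A class $\mathbf K$ of protocols is *closed* if it is stable under:

- idling, with the controls off and the output discarded;
- aborting at a preset time;
- classical processing of outcomes and stopping times;
- running protocols in succession, each chosen according to earlier results.

Examples are the protocols that process the record of one fixed detector, all passive protocols, measurement-based feedback with a given set of controls, and coherent feedback.

Since the inputs are white noise, the probabilities of a protocol run with fresh apparatus are positive linear functionals of the system's initial state. Eq. (4) therefore gives the following *restart property*. If a protocol starts after idling for $w(\varepsilon)$, then, conditionally on all earlier data, each of its events has between $1-\varepsilon$ and $1+\varepsilon$ times its steady-state probability.

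### 3.2 Gaussian systems

The second family is defined as follows.

**(G)** *The system consists of finitely many bosonic modes, $H_k$ is at most quadratic, the $L_{k,j}$ are linear, and all eigenvalues of the drift matrices $A_k$ have negative real part.*

We normalize field quadratures so that the vacuum covariance is the identity, and write $J=i\Omega$ with $\Omega$ the symplectic matrix of the appropriate size. The Langevin equations are

$$\dot{\mathbf x}=A_k\mathbf x+\mathbf b_k+B_k\boldsymbol\xi,\qquad \mathbf y=C_k\mathbf x+E\boldsymbol\xi .$$

Here $\langle\boldsymbol\xi(t)\boldsymbol\xi(t')^T\rangle=(1+J)\delta(t-t')$, and $E$ selects the $2m$ collected quadratures. The transfer function and the output spectrum are

$$G_k(\omega)=E+C_k(-i\omega-A_k)^{-1}B_k,\qquad V_k(\omega)=G_kG_k^\dagger .$$

Let $\boldsymbol\delta$ be the difference between the two mean outputs $-C_kA_k^{-1}\mathbf b_k$.

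The outputs obey the canonical commutation relations, so $G_kJG_k^\dagger=J$. We define

$$S_k(\omega,s)=V_k(\omega)+sJ=G_k(1+sJ)G_k^\dagger,\qquad -1\le s\le1 .\tag{5}$$

The same relation shows that $G_k^\dagger$ is injective, so $V_k>0$. Moreover $V_k\to1$ as $|\omega|\to\infty$, and $S_k\ge(1-|s|)V_k$. Thus for each $|s|<1$, both $S_k$ and its inverse are bounded in $\omega$.

## 4 Ultimate limits in continuously-monitored systems

### 4.1 General results

We first identify the best error exponent at a fixed time. Throughout, $1/\infty=0$.

**Theorem 1** (Stein lemma for the output field). *Assume (F) or (G), and that $\rho_0^t\ne\rho_1^t$ for some $t$.*

*(i) The limits $Q_k\in(0,\infty]$ in (1) exist.*

*(ii) Passive tests separate the hypotheses, and they attain every rate $R<Q_k$ for $h_k$.*

*(iii) If $R>Q_k$ and operators $0\le\Pi_t\le1$ satisfy $\mathrm{Tr}\,\rho^t_{\bar k}\Pi_t\le e^{-Rt}$, then $\mathrm{Tr}\,\rho_k^t\Pi_t\to0$.*

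Our main result says that one sequential strategy reaches both exponents, and that no passive strategy is faster.

**Theorem 2** (Ultimate stopping time). *Under the assumptions of Theorem 1, the following hold in the small-error limit.*

*(i) If $Q_k<\infty$, every family of passive strategies in $\mathbf C(\alpha_0,\alpha_1)$ satisfies*

$$P_k\big(\tau\le(1-\varepsilon)a_k/Q_k\big)\to0\qquad\text{for all }\varepsilon\in(0,1).$$

*(ii) There is a passive measurement, depending on $a_0$ and $a_1$, whose SPRT satisfies*

$$\mathbb E_k[\tau_{\rm s}^n]=(a_k/Q_k)^n+o(a^n)\qquad\text{for }k=0,1\text{ and all }n\ge1 .$$

The measurement makes a short preliminary guess and then runs the optimal test for the guessed hypothesis. This idea comes from classical sequential design [18]; see also [5].

For a closed class $\mathbf K$, let $D_k^{\mathbf K}(t)$ be the supremum of $D(p_k\|p_{\bar k})$ over the outcome distributions of its protocols of duration $t$.

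**Theorem 3** (Feedback and restricted detectors). *Assume (F). Let $\mathbf K$ be a closed class containing a fixed-duration protocol whose statistics depend on the hypothesis. Then*

$$Q_k^{\mathbf K}=\lim_{t\to\infty}D_k^{\mathbf K}(t)/t\in(0,\infty]$$

*exists. In the small-error limit, every strategy in $\mathbf K\cap\mathbf C(\alpha_0,\alpha_1)$ obeys*

$$\mathbb E_k[\tau]\ge a_k/Q_k^{\mathbf K}-O(\log a),\tag{6}$$

*with a remainder independent of the strategy. Some SPRT in $\mathbf K$ has $\mathbb E_k[\tau_{\rm s}^n]=(a_k/Q_k^{\mathbf K})^n+o(a^n)$ for both $k$ and all $n\ge1$.*

**Corollary 3.1** (Fixed detectors). *Assume (F), and fix a time-independent homodyne, heterodyne or counting detector of any efficiency. If the law of its record depends on the hypothesis, there are $\mu_k\in(0,\infty]$ such that $(-1)^{\bar k}\ell_t/t\to\mu_k$ in $P_k$-probability. The ordinary SPRT satisfies $\mathbb E_k[\tau_{\rm s}^n]=(a_k/\mu_k)^n+o(a^n)$, which is optimal for that detector.*

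In [8] this convergence is a hypothesis, and optimality of the higher moments needs further assumptions. For discrete repeated measurements tested against their time reversal, a law of large numbers and a Stein lemma were obtained by subadditivity in [19].

**Corollary 3.2** (Perfect collection). *Assume (F), that $m=M$, and that $\rho_0^t\ne\rho_1^t$ for some $t$. Then a passive strategy has zero error and finite mean stopping time under both hypotheses.*

This is the analogue of the behavior of pure IID states [4].

### 4.2 Continuously-monitored Gaussian systems

For Gaussian systems the limit is explicit. Let $f(x)=x-1-\log x$, and let $\mathrm{tr}f(X)$ be the sum of $f$ over the eigenvalues of $X$.

**Theorem 4** (Spectral formula). *Under (G),*

$$
Q_k=\frac14\int_{-1}^1ds\left\{\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\mathrm{tr}f\big(S_{\bar k}(\omega,s)^{-1}S_k(\omega,s)\big)+\boldsymbol\delta^TS_{\bar k}(0,s)^{-1}\boldsymbol\delta\right\}.\tag{7}
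$$

*Moreover $D(\rho_k^t\|\rho_{\bar k}^t)\le(t+t_*)Q_k$ for all $t>0$, where $t_*<\infty$ depends only on the drift matrices.*

Half the expression in braces is the classical relative entropy rate of two Gaussian signals with spectra $S_k$ and $S_{\bar k}$. The homodyne rate of [8, 9] is that classical expression evaluated on the measured block of $V_k$. The ultimate rate is its average over the family $V_k+sJ$.

### 4.3 Optomechanical sensors

*Damping-rate discrimination.* We take the first case study of [8], at unit efficiency. In the rotating frame, a mechanical mode is damped at rate $\gamma_k=2g_k$ by an unobserved bath with occupation $\bar n$. Two sideband modes of the probe couple to it through $\sqrt\kappa\,q$ and $\sqrt\kappa\,p$ and are collected.

Put $N=2\bar n+1$ and $\chi_k=(g_k-i\omega)^{-1}$. Let $\mathbf X$ and $\mathbf Y$ be the two pairs of probe quadratures, and let $\boldsymbol\zeta$ be the thermal force, whose symmetrized spectrum is $Ng_k$. Then

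$$\dot{\mathbf x}=-g_k\mathbf x+\sqrt\kappa\,\Omega\mathbf Y+\boldsymbol\zeta,\qquad \mathbf X_{\rm out}=\mathbf X+2\sqrt\kappa\,\mathbf x,\qquad \mathbf Y_{\rm out}=\mathbf Y .$$

In $2\times2$ blocks,

$$
S_k=\begin{pmatrix}v_k&2\kappa\chi_k\Omega+is\\(2\kappa\chi_k\Omega+is)^\dagger&1\end{pmatrix},\qquad v_k=\frac{\omega^2+\lambda_k^2}{\omega^2+g_k^2},
$$

where $\lambda_k^2=g_k^2+4\kappa(Ng_k+\kappa)$. Homodyne detection of $\mathbf X_{\rm out}$ gives

$$
\mu_1=\int\frac{d\omega}{2\pi}f\Big(\frac{v_1}{v_0}\Big)=\frac{(\lambda_1-g_1-\lambda_0+g_0)^2+(\lambda_1g_0-\lambda_0g_1)^2/(g_1\lambda_0)}{2(g_1+\lambda_0)} .\tag{8}
$$

To evaluate (7), take the Schur complement of the lower block of $S_k$. Since $\chi_k+\bar\chi_k=2g_k|\chi_k|^2$, its eigenvalues are $r_k(\pm s)$, where

$$r_k(s)=1-s^2+4\kappa g_k|\chi_k|^2(N+s).$$

Its eigenvectors do not depend on $k$. Block factorization then yields the exact limit

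$$
Q_1=\frac12\int_{-1}^1ds\int\frac{d\omega}{2\pi}\left[f\Big(\frac{r_1}{r_0}\Big)+\frac{4\kappa^2|\chi_1-\chi_0|^2}{r_0}\right].\tag{9}
$$

Eq. (9) has an elementary lower bound. Drop the second term and write

$$\frac{r_1}{r_0}=\frac{n_1+z}{n_0+z},\qquad n_k=2N\kappa g_k|\chi_k|^2,\qquad z=\frac{N(1-s^2)}{2(N+s)} .$$

For $u\in[0,1]$, the inequality $z>u$ implies $(s+u/N)^2<(1-u)^2$. Hence, for uniformly distributed $s$, the variable $z$ is stochastically smaller than a uniform variable on $[0,1]$. As $f(r_1/r_0)$ is nonincreasing in $z$,

$$
Q_1\ge\int\frac{d\omega}{2\pi}\int_0^1du\,f\Big(\frac{n_1+u}{n_0+u}\Big)=\int\frac{d\omega}{2\pi}\Big[n_1\log\frac{n_1}{n_0}-(1+n_1)\log\frac{1+n_1}{1+n_0}\Big].
$$

We use the standard integrals

$$\int\frac{d\omega}{2\pi}\log\frac{\omega^2+l^2}{\omega^2+g^2}=l-g,\qquad \int\frac{d\omega}{2\pi}\frac{\log(\omega^2+l^2)}{\omega^2+g^2}=\frac{\log(l+g)}g .$$

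With $l_k^2=g_k^2+2N\kappa g_k$, they give

$$Q_1\ge N\kappa\log\frac{g_1(l_0+g_1)^2}{g_0(l_1+g_1)^2}-(l_1-g_1)+(l_0-g_0).\tag{10}$$

Exchanging the indices gives the results for $h_0$. The parameters of [8] are $\gamma_0=100$, $\gamma_1=440$ and $\kappa=10$ (in $\mathrm s^{-1}$), with $\bar n=1$. Substituting them in (8) and (10) gives:

| True hypothesis | Homodyne rate $\mu_k$ ($\mathrm s^{-1}$) | Ultimate rate $Q_k$ ($\mathrm s^{-1}$) | Reduction of asymptotic stopping time |
|---|---|---|---|
| $h_0$ | $5.73$ | $>12.1$ | factor $>2.1$ |
| $h_1$ | $3.96$ | $>12.5$ | factor $>3.1$ |

These factors come on top of the advantage of sequential over deterministic tests reported in [8].

As $\kappa\to0$, Eq. (8) is $O(\kappa^2)$, whereas (10) gives

$$Q_k\ge N\kappa\log\frac{(\gamma_0+\gamma_1)^2}{4\gamma_0\gamma_1}-O(\kappa^2).$$

The gain therefore diverges at least as $1/\kappa$. A similar weak-signal advantage over homodyne detection is known for spectral photon counting in noise spectroscopy [20].

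*Force discrimination.* Here one mode, coupled through $\sqrt\kappa\,q$, is collected. The spectra coincide, $V_0=V_1=V$, with $V_{YY}=1$, and the force shifts $X_{\rm out}$ by $\delta$. With $\nu^2=\det V(0)$, Eq. (7) gives

$$Q_0=Q_1=\frac{\delta^2}{4}\int_{-1}^1\frac{ds}{\nu^2-s^2}=\frac{\delta^2}{4\nu}\log\frac{\nu+1}{\nu-1}.$$

The homodyne rate is $\delta^2/(2V_{XX}(0))\le\delta^2/(2\nu^2)$. The gain is thus at least $\frac\nu2\log\frac{\nu+1}{\nu-1}>1$.

## 5 Discussion and outlook

We have determined, to leading order, the shortest time in which two dynamics can be distinguished from their collected output. For Gaussian sensors, Eq. (7) gives this limit from the output spectra alone. For finite-dimensional systems, a law of the same form holds for any closed class of detectors and controls.

The results have limitations. We assume a stationary start and error exponents $a_0,a_1$ of the same order. The optimal measurements act collectively on long stretches of light, and we have not given an optical implementation. Under (F) the rates are limits rather than closed expressions, although Eq. (C1) below bounds them from finite windows. With feedback, our converse concerns the moments of $\tau$ and not its distribution.

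Feedback on Gaussian systems under an energy constraint, and the corresponding limits for change-point detection, are left open.

## References

[1] M. Aspelmeyer, T. J. Kippenberg, F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).

[2] H. M. Wiseman, G. J. Milburn, *Quantum Measurement and Control* (Cambridge, 2009).

[3] A. Wald, Ann. Math. Stat. **16**, 117 (1945).

[4] E. Martínez Vargas et al., Phys. Rev. Lett. **126**, 180502 (2021).

[5] Y. Li, V. Y. F. Tan, M. Tomamichel, Commun. Math. Phys. **392**, 993 (2022).

[6] Y. Li, C. Hirche, M. Tomamichel, *Sequential quantum channel discrimination*, Proc. IEEE ISIT (2022).

[7] M. Tsang, Phys. Rev. Lett. **108**, 170502 (2012).

[8] G. Gasbarri, M. Bilkis, E. Roda-Salichs, J. Calsamiglia, Quantum **8**, 1289 (2024).

[9] E. Roda-Salichs et al., arXiv:2509.16177.

[10] K. Mølmer, Phys. Rev. Lett. **114**, 040401 (2015).

[11] F. Albarelli, M. G. Genoni, arXiv:2602.23304.

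[12] R. Salzmann, L. Lami, M. B. Plenio, S. F. Huelga, arXiv:2610.03629.

[13] I. Bjelaković, R. Siegmund-Schultze, Commun. Math. Phys. **247**, 697 (2004).

[14] F. Hiai, M. Mosonyi, T. Ogawa, J. Math. Phys. **49**, 032112 (2008).

[15] N. Datta, Y. Pautrat, C. Rouzé, arXiv:1510.04682.

[16] M. Mosonyi, J. Math. Phys. **50**, 032105 (2009).

[17] S. G. Schirmer, X. Wang, Phys. Rev. A **81**, 062306 (2010).

[18] J. Kiefer, J. Sacks, Ann. Math. Stat. **34**, 705 (1963).

[19] T. Benoist, V. Jakšić, Y. Pautrat, C.-A. Pillet, Commun. Math. Phys. **357**, 77 (2018).

[20] S. Ng et al., Phys. Rev. A **93**, 042121 (2016); M. Tsang, Phys. Rev. A **107**, 012611 (2023).

[21] S. Pirandola, R. Laurenza, C. Ottaviani, L. Banchi, Nat. Commun. **8**, 15043 (2017).

[22] H. K. Mishra, M. M. Wilde, arXiv:2610.18827.

[23] J. Gutiérrez-Gutiérrez, P. M. Crespo, Found. Trends Commun. Inf. Theory **8**, 179 (2012).

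[24] M. Nussbaum, A. Szkoła, Ann. Stat. **37**, 1040 (2009).

[25] M. M. Wilde, M. Tomamichel, S. Lloyd, M. Berta, Phys. Rev. Lett. **119**, 120501 (2017).

[26] K. M. R. Audenaert et al., Phys. Rev. Lett. **98**, 160501 (2007); for infinite dimension, Y. Ogata, Lett. Math. Phys. **97**, 339 (2011).

[27] P. E. Frenkel, Quantum **7**, 1102 (2023); C. Hirche, M. Tomamichel, Commun. Math. Phys. **405**, 208 (2024); for infinite dimension, A. Jenčová, Lett. Math. Phys. **114**, 31 (2024).

[28] F. Hiai, D. Petz, Commun. Math. Phys. **143**, 99 (1991).

[29] K. Fang, M. X. Cao, H.-C. Cheng, L. Gao, M. Hayashi, arXiv:2609.09839.

## A Asymptotic behavior of the relative entropy in the Gaussian regime

In all proofs we take $k=1$; the case $k=0$ is symmetric. Let $Q^{\rm G}$ denote the right-hand side of (7).

The first lemma rewrites the known relative entropy of Gaussian states [21]. Closely related integrals over $V+is\Omega$ appear in [22].

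**Lemma 5.** *Let $\rho_0,\rho_1$ be Gaussian states of finitely many modes, with covariances $\mathsf V_k$ and mean difference $\mathbf d$. With $\mathsf S_k=\mathsf V_k+sJ$,*

$$D(\rho_1\|\rho_0)=\frac14\int_{-1}^1ds\,\big[\mathrm{tr}f(\mathsf S_0^{-1}\mathsf S_1)+\mathbf d^T\mathsf S_0^{-1}\mathbf d\big].\tag{A1}$$

*If $\rho_k$ is faithful and $\mathbf r_k$ are its centered quadratures, then $-\log\rho_k=\frac14\mathbf r_k^T\Gamma_k\mathbf r_k+\mathrm{const}$, where $\Gamma_k=\int_{-1}^1\mathsf S_k^{-1}ds$.*

*Proof.* In terms of symplectic eigenvalues, $\det(\mathsf V+sJ)=\prod_j(\nu_j^2-s^2)$. The entropy of one normal mode is

$$\tfrac{\nu+1}2\log\tfrac{\nu+1}2-\tfrac{\nu-1}2\log\tfrac{\nu-1}2=\tfrac14\int_{-1}^1\log(\nu^2-s^2)\,ds+1-\log2 .$$

The von Neumann entropies therefore satisfy

$$\mathcal S(\rho_0)-\mathcal S(\rho_1)=-\tfrac14\int_{-1}^1\log\det(\mathsf S_0^{-1}\mathsf S_1)\,ds .$$

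All claims are covariant under Gaussian unitaries, so we may take $\rho_0$ centered and thermal, with $\mathsf V_0=\bigoplus_j\nu_j1_2$. Let $\Delta n_j$ be the mean photon number of mode $j$ in $\rho_1$ minus that in $\rho_0$. With the convention $\infty\cdot0=0$,

$$D(\rho_1\|\rho_0)=\mathcal S(\rho_0)-\mathcal S(\rho_1)+\sum_j\beta_j\Delta n_j,\qquad \beta_j=\log\frac{\nu_j+1}{\nu_j-1}=\int_{-1}^1\frac{\nu_j\,ds}{\nu_j^2-s^2}.$$

Now $(\nu+sJ)^{-1}=(\nu-sJ)/(\nu^2-s^2)$, and $J$ is antisymmetric. Hence

$$\mathrm{tr}\big[\mathsf S_0^{-1}(\mathsf V_1-\mathsf V_0+\mathbf d\mathbf d^T)\big]=\sum_j\frac{4\nu_j\,\Delta n_j}{\nu_j^2-s^2}.$$

Combining these identities gives (A1). They also give $\Gamma_0=\bigoplus_j\beta_j1_2$, which proves the last claim. ∎

**Lemma 6.** *$D(\rho_1^t\|\rho_0^t)\le(t+t_*)Q^{\rm G}$.*

*Proof.* Choose a real orthonormal basis of $L^2[0,t]$. Resetting all but the first $n$ temporal modes to vacuum gives states that converge in trace norm to $\rho_k^t$. By lower semicontinuity of $D$, it suffices to treat finitely many modes.

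These modes span a subspace $\mathcal V\subset L^2([0,t],\mathbb C^{2m})$. The matrix $\mathsf S_k$ is the compression to $\mathcal V$ of the Fourier multiplier $S_k(\cdot,s)$, with the convention $\hat v(\omega)=\int e^{i\omega u}v(u)\,du$.

Fix $|s|<1$. By (5), $S_0=W^\dagger W$ with $W=(1+sJ)^{1/2}G_0^\dagger$. In the time domain,

$$(G_0^\dagger v)(u)=E^Tv(u)+\int_u^\infty B_0^Te^{A_0^T(u'-u)}C_0^Tv(u')\,du' .$$

For $v\in\mathcal V$ this vanishes for $u>t$. For $u<0$ its components lie in the space $\mathcal T\subset L^2(-\infty,0)$ spanned by the entries of $e^{A_0|u|}$. This space is finite-dimensional and depends only on $A_0$. Take an orthonormal basis $e_j$ of $\mathcal T$ and set

$$t_*=\sup_\omega\sum_j|\hat e_j(\omega)|^2<\infty .$$

Choose a basis $v_i$ of $\mathcal V$ with $\langle v_i,S_0v_j\rangle=\delta_{ij}$ and $\langle v_i,S_1v_j\rangle=x_i\delta_{ij}$. The $x_i$ are the eigenvalues of $\mathsf S_0^{-1}\mathsf S_1$. The functions $\psi_i=Wv_i$ are orthonormal in $(L^2[0,t]\oplus\mathcal T)\otimes\mathbb C^{2M}$.

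On this space, for any unit vector $\mathbf c$, the functional $\psi\mapsto\mathbf c^\dagger\hat\psi(\omega)$ has squared norm at most $t+t_*$. Bessel's inequality gives $\sum_i\hat\psi_i\hat\psi_i^\dagger\le t+t_*$. Since $\hat v_i=S_0^{-1}W^\dagger\hat\psi_i$, we obtain for every $\omega$

$$\sum_i\hat v_i(\omega)\hat v_i(\omega)^\dagger\le(t+t_*)\,S_0(\omega,s)^{-1}.\tag{A2}$$

Let $\Lambda=S_0^{-1/2}S_1S_0^{-1/2}$. The unit vectors $u_i=S_0^{1/2}v_i$ satisfy $x_i=\langle u_i,\Lambda u_i\rangle$. Because $f$ is convex and nonnegative, Jensen's inequality (as in Berezin's trace bound) and (A2) give

$$\sum_if(x_i)\le\sum_i\langle u_i,f(\Lambda)u_i\rangle\le(t+t_*)\int\frac{d\omega}{2\pi}\,\mathrm{tr}f(\Lambda(\omega)).$$

For the means, (A2) at $\omega=0$ gives

$$\mathbf d^T\mathsf S_0^{-1}\mathbf d=\sum_i|\hat v_i(0)^\dagger\boldsymbol\delta|^2\le(t+t_*)\,\boldsymbol\delta^TS_0(0,s)^{-1}\boldsymbol\delta .$$

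Inserting both bounds in (A1) proves the lemma. ∎

**Lemma 7.** *Passive tests attain every $R<Q^{\rm G}$ for $h_1$. If $\rho_0^t\neq\rho_1^t$ for some $t$, they also separate the hypotheses.*

*Proof.* **Binning.** Divide $[0,t]$ into $n=\lfloor t/b\rfloor$ bins of width $b$, and keep only the flat temporal mode of each bin. Add independent classical Gaussian noise of variance $\varepsilon$ to each quadrature. The resulting states $\tilde\rho_k$ have block Toeplitz matrices $\mathsf S_k$, with symbols

$$\tilde S_k(\theta,s)=\varepsilon+\sum_{l\in\mathbb Z}\mathrm{sinc}^2\Big(\frac\theta2+\pi l\Big)\,S_k\Big(\frac{\theta+2\pi l}b,s\Big).$$

The weights sum to one, and the Fourier coefficients decay exponentially because the drift is stable. The matrices $\mathsf S_k$ lie between $\varepsilon$ and a constant, uniformly in $n$ and $|s|\le1$.

**Mean.** For continuous positive-definite matrix symbols $F,F'$, the block Szegő theorems [23] state that

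$$\tfrac1n\mathrm{tr}\,T_n(F)^{-1}T_n(F')\to\int_{-\pi}^{\pi}\tfrac{d\theta}{2\pi}\mathrm{tr}\,F^{-1}F',\qquad \tfrac1n\log\det T_n(F)\to\int_{-\pi}^{\pi}\tfrac{d\theta}{2\pi}\log\det F .$$

The vector $\mathbf d$ has constant blocks $\sqrt b\,\boldsymbol\delta$. Up to an error of bounded norm, it is the image under $\mathsf S_0$ of the vector with constant blocks $\sqrt b\,\tilde S_0(0,s)^{-1}\boldsymbol\delta$. Hence (A1) and dominated convergence give $D(\tilde\rho_1\|\tilde\rho_0)/t\to\tilde Q$. Here $\tilde Q$ is the expression (7) with $S_k(\omega,s)$ replaced by $\tilde S_k(b\omega,s)$ and with $|\omega|\le\pi/b$.

As $b,\varepsilon\to0$, we have $\tilde S_k(b\omega,s)\to S_k(\omega,s)$ pointwise. The integrands are nonnegative, so by Fatou's lemma we can fix $b$ and $\varepsilon$ with $\tilde Q>R$.

**Fluctuations.** Diagonalize $\tilde\rho_1=\sum_ip_i|i\rangle\langle i|$ and $\tilde\rho_0=\sum_jq_j|j'\rangle\langle j'|$. Following [24], let $Z=\log(p_i/q_j)$ with probability $p_i|\langle i|j'\rangle|^2$. Its mean and variance are those of $\log\tilde\rho_1-\log\tilde\rho_0$ in the state $\tilde\rho_1$.

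With $\Gamma=\Gamma_0-\Gamma_1$, Lemma 5 and Wick's theorem give (cf. [25])

$$\mathrm{Var}\,Z=\tfrac18\mathrm{tr}\big[\Gamma(\mathsf V_1+J)\Gamma(\mathsf V_1-J)\big]+\tfrac14\mathbf d^T\Gamma_0\mathsf V_1\Gamma_0\mathbf d .$$

This is $O(n)$ because $\|\Gamma_k\|\le2/\varepsilon$. Thus $Z/t\to\tilde Q$ in probability.

**The test.** Let $\Pi$ project onto the positive part of $\tilde\rho_1-e^{Rt}\tilde\rho_0$. Then $\mathrm{Tr}\,\tilde\rho_0\Pi\le e^{-Rt}$.

For positive trace-class $X,Y$ and $u\in[0,1]$, the projector $\Pi$ onto the positive part of $X-Y$ obeys $\mathrm{Tr}\,X(1-\Pi)+\mathrm{Tr}\,Y\Pi\le\mathrm{Tr}\,X^{1-u}Y^u$ [26]. Taking $u=L/t$ with $L>0$ fixed,

$$\mathrm{Tr}\,\tilde\rho_1(1-\Pi)\le\mathbb E\,e^{-L(Z/t-R)}\longrightarrow e^{-L(\tilde Q-R)} .$$

The limit holds by uniform integrability, since $\mathbb E\,e^{-2LZ/t}\le(\mathbb E\,e^{-Z})^{2L/t}\le1$ for $t\ge2L$. As $L$ is arbitrary, the rate $R$ is attained.

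**Separation.** If the outputs differ, then for some $b$ a binned mean or covariance entry differs, because step functions are dense. By stationarity, the difference recurs in a number of entries proportional to $n$.

Heterodyning the bins gives classical Gaussian densities whose covariances $\Sigma_k$ lie between $1$ and a constant. Let $x_i$ be the eigenvalues of $\Sigma_0^{-1}\Sigma_1$. For some $c,c'>0$ and large $n$,

$$
-\log\!\int\!\sqrt{p_0p_1}=\tfrac14\mathbf d^T(\Sigma_0+\Sigma_1)^{-1}\mathbf d+\tfrac12\sum_i\log\frac{1+x_i}{2\sqrt{x_i}}\ge c\big(|\mathbf d|^2+\|\Sigma_1-\Sigma_0\|_2^2\big)\ge c'n .
$$

Both errors of the maximum-likelihood test are at most $\int\sqrt{p_0p_1}$. ∎

*Proof of Theorem 4.* Lemma 7, Eq. (2) and data processing give $\liminf_t D(\rho_1^t\|\rho_0^t)/t\ge Q^{\rm G}$. Lemma 6 gives the matching upper bound and the finite-time statement. ∎

## B Relative entropy and binary tests

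For states on a separable Hilbert space, define the nonincreasing function

$$\Delta(x)=\mathrm{Tr}(\rho_1-e^x\rho_0)_+=\max_{0\le\Pi\le1}\mathrm{Tr}\,\Pi(\rho_1-e^x\rho_0)\in[0,1].$$

Frenkel's formula [27] reads

$$D(\rho_1\|\rho_0)=\int_0^\infty\big[\Delta(x)+e^{-x}\,\mathrm{Tr}(\rho_0-e^x\rho_1)_+\big]dx .$$

Consequently,

$$D(\rho_1\|\rho_0)-1\le\int_0^\infty\Delta(x)\,dx\le D(\rho_1\|\rho_0).\tag{B1}$$

The upper bound also holds for probability measures. There the integral equals $\mathbb E_1[(\ell-1+e^{-\ell})\mathbb 1_{\ell>0}]$, which is at most $\mathbb E_1[\ell]$.

The usual pinching argument [28] compares measured and quantum relative entropies at a cost set by the number of distinct eigenvalues. That number is typically infinite for a field. The following bound does not depend on it.

**Lemma 8.** *If $b$ is finite and $4\le b\le D(\rho_1\|\rho_0)$, some measurement with finitely many outcomes has*

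$$D(p_1\|p_0)\ge b-2\log b-6 .$$

*Proof.* For integers $j\ge1$, let $\Pi_j$ project onto the positive part of $\rho_1-e^j\rho_0$, and put $q_j=\mathrm{Tr}\,\rho_1\Pi_j$. Then

$$\Delta(j)\le q_j\le1,\qquad e^j\,\mathrm{Tr}\,\rho_0\Pi_j\le q_j .$$

By (B1), $\sum_jq_j\ge\int_1^\infty\Delta(x)\,dx\ge b-2$. So there is a finite $n$ with $b-3\le\sum_{j\le n}q_j\le b-2$. Define the bounded operators

$$K=\sum_{j\le n}e^j\Pi_j,\qquad \Phi=\log(1+K)=\int_0^\infty K(K+e^x)^{-1}dx .$$

Then $\mathrm{Tr}\,\rho_0e^\Phi\le b$.

Let $r=\lceil\log b\rceil$. The function $y\mapsto y/(y+e^x)$ is operator monotone, and $K\ge e^j\Pi_j$. For $r<j\le n$ and $x\in[j-r-1,j-r]$, it follows that

$$K(K+e^x)^{-1}\ge\frac{e^j}{e^j+e^x}\,\Pi_j\ge(1-1/b)\,\Pi_j .$$

Integrating over these intervals,

$$\mathrm{Tr}\,\rho_1\Phi\ge(1-1/b)\sum_{r<j\le n}q_j\ge b-\log b-5 .$$

Now measure $\phi=\lfloor\Phi\rfloor$ and use the variational bound $D(p_1\|p_0)\ge\mathbb E_1[\phi]-\log\mathbb E_0[e^\phi]$. ∎

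The next lemma turns attainability into a strong converse. A principle of this kind appears in [29, Sec. 8.1]; we give a proof for our setting.

**Lemma 9.** *Suppose that $D(\rho_1^t\|\rho_0^t)/t\to Q\in(0,\infty)$ and that every $R<Q$ is attained for $h_1$. If $\mathrm{Tr}\,\rho_0^t\Pi_t\le e^{-(Q+2\varepsilon)t}$ with $\varepsilon>0$, then $q_t=\mathrm{Tr}\,\rho_1^t\Pi_t\to0$. The same holds for probability measures.*

*Proof.* Fix $0<R<Q$. A test attaining a rate between $R$ and $Q$ shows that $\Delta(x)\ge1-o(1)$ uniformly for $x\le Rt$. The test $\Pi_t$ shows that $\Delta(x)\ge q_t-e^{-\varepsilon t}$ for $Qt\le x\le(Q+\varepsilon)t$.

By (B1), $Q\ge R+\varepsilon\limsup_tq_t$. Let $R\to Q$. ∎

## C Theorems and proofs

The next lemma uses the restart property where arguments on spin chains use factorization inequalities [14].

**Lemma 10.** *Under the assumptions of Theorem 3, protocols in $\mathbf K$ separate the hypotheses, and $Q_1^{\mathbf K}\in(0,\infty]$ exists. Every $R<Q_1^{\mathbf K}$ is attained, with a rejection probability under $h_1$ that decays exponentially.*

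*Proof.* **Separation.** Take a protocol with an outcome whose probabilities $p_0$ and $p_1$ differ. Choose $\varepsilon$ so that the two intervals $[(1-\varepsilon)p_k,(1+\varepsilon)p_k]$ are disjoint. Repeat the protocol, idling for $w(\varepsilon)$ before each run. By the restart property and the Azuma–Hoeffding inequality, the frequency of that outcome separates the hypotheses. By (2), $\liminf_tD_1^{\mathbf K}(t)/t>0$.

**Attainable rates.** Fix any $\varepsilon\in(0,1)$, a duration $T$, and a real $b<D_1^{\mathbf K}(T)$. Write $w=w(\varepsilon)$. Take a protocol of duration $T$ with $D(p_1\|p_0)>b$, and set

$$\phi=\min\{L,\max\{0,\log(p_1/p_0)\}\}.$$

Then $\mathbb E_0[e^\phi]\le2$, and $\mathbb E_1[\phi]\ge b$ for large $L$.

Run $n=\lfloor t/(T+w)\rfloor$ rounds, each preceded by idling for $w$. Conditionally on earlier rounds, the scores satisfy

$$\mathbb E_0[e^{\phi_i}]\le4,\qquad \mathbb E_1[\phi_i]\ge(1-\varepsilon)b .$$

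Accept if $\sum_i\phi_i\ge n[(1-\varepsilon)b-1]$. Markov's inequality and the Azuma–Hoeffding inequality give

$$P_0(\text{accept})\le e^{-n[(1-\varepsilon)b-3]},\qquad P_1(\text{reject})\le e^{-2n/L^2}.$$

Every rate below $[(1-\varepsilon)b-3]/(T+w)$ is therefore attained. By (2),

$$\liminf_{t\to\infty}\frac{D_1^{\mathbf K}(t)}t\ge\frac{(1-\varepsilon)D_1^{\mathbf K}(T)-3}{T+w(\varepsilon)} .\tag{C1}$$

Take the upper limit as $T\to\infty$, and then let $\varepsilon\to0$. This shows that the limit exists and that all smaller rates are attained. ∎

*Proof of Theorem 1.* Under (G), parts (i) and (ii) follow from Theorem 4 and Lemma 7. Positivity of $Q_k$ follows from separation and (2).

Under (F), apply Lemma 10 to the class $\mathbf K$ of passive protocols, and write $D_t=D(\rho_1^t\|\rho_0^t)$. Data processing gives $D_1^{\mathbf K}(t)\le D_t$, so $D_t\to\infty$. By Lemma 8, for large $t$ either both quantities are infinite or

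$$D_t-2\log D_t-6\le D_1^{\mathbf K}(t)\le D_t .$$

Hence $D_t/t\to Q_1^{\mathbf K}$, which proves (i) and (ii).

In both cases, (iii) is Lemma 9. ∎

*Proof of Theorem 2.* **(i)** Put $t=(1-\varepsilon)a_1/Q_1$. The event $\{\tau\le t,\ d=1\}$ is a test on $\rho_k^t$ whose probability under $h_0$ is at most $e^{-a_1}=e^{-Q_1t/(1-\varepsilon)}$. By Theorem 1(iii), its probability under $h_1$ tends to zero. Also $P_1(d=0)\le\alpha_0\to0$. Thus $P_1(\tau\le t)\to0$, which also gives the lower bound on the moments in (ii).

**(ii)** Fix $0<R_k<Q_k$, and let $c$ be the exponent of the separating tests. Measure consecutive windows of the field in stages.

- Stage 1 is a separating test of duration $\sqrt a$. It returns a guess $g$.
- Stage 2 is a test attaining $R_g$ for $h_g$, of duration $t_g=(a_g+2)/R_g$.
- Stage $j+2$, for $j\ge1$, is a separating test of duration $(j+1)a/c$.

Apply the SPRT to the sequence of outcomes.

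Each stage occupies one of at most two windows, depending on $g$. By stationarity, the probability that a given test is run at a given stage and returns a given outcome is at most twice its steady-state probability. No independence between stages is needed.

Let $\mathcal E$ be the record "$g=1$ and stage 2 accepts". Then $P_1(\mathcal E)\to1$ and $P_0(\mathcal E)\le2e^{-a_1-2}$. For large $a$ the log-likelihood ratio of this record exceeds $a_1$. So on $\mathcal E$ the SPRT has stopped by time $\sqrt a+t_1$.

Next apply (3) to the event that stage $j+2$ favors $h_1$. The $P_1$-probability that the SPRT continues beyond that stage is at most

$$2e^{-(j+1)a}(1+e^{a_1})\le4e^{-ja}.$$

Stage $j+2$ ends by time $O(j^2a)$. Therefore

$$
\mathbb E_1[\tau_{\rm s}^n]\le(\sqrt a+t_1)^n+P_1(\mathcal E^c)\,O(a^n)+\sum_{j\ge1}4e^{-ja}\,O\big((j+1)^{2n}a^n\big)=(a_1/R_1)^n+o(a^n).
$$

The same measurement obeys the symmetric bound under $h_0$. Letting $R_k\uparrow Q_k$ slowly enough with $a$ gives the claim for all $n$ by a diagonal argument. ∎

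*Proof of Theorem 3.* The limits exist by Lemma 10.

**Attainability.** Use the construction in the proof of Theorem 2(ii) with the tests of Lemma 10, idling for $w(1/2)$ before each stage. The restart property supplies the factor of two used there. The idling adds $O(1)$ per stage and does not change the estimates.

**Converse.** Take a strategy in $\mathbf K\cap\mathbf C(\alpha_0,\alpha_1)$ with $\bar\tau=\mathbb E_1[\tau]<\infty$, and assume $Q_1^{\mathbf K}<\infty$. Let $a$ be large, and put $\varepsilon=1/a$ and $w=w(\varepsilon)=O(\log a)$.

Run $n$ rounds. Each consists of idling for $w$, running the strategy afresh, and idling until the next integer time. Abort at time $nu$, where

$$u=(1+\varepsilon)(\bar\tau+1)+w+1 .$$

Let $\mathcal E$ be the event that all rounds finish and that at least $(1-3\alpha_0)n$ of them decide for $h_1$. Reporting whether $\mathcal E$ occurred is a protocol in $\mathbf K$ of duration $nu$.

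Under $h_1$, the restart property bounds the conditional tail of each rounded stopping time by $(1+\varepsilon)P_1(\lceil\tau\rceil>x)$. The round lengths are thus stochastically dominated by IID variables of mean at most $u-1$. Each round errs with conditional probability at most $2\alpha_0$. By the law of large numbers, $P_1(\mathcal E)\to1$ as $n\to\infty$.

Under $h_0$, each round decides for $h_1$ with conditional probability at most $2\alpha_1$. A union bound over subsets of rounds gives

$$P_0(\mathcal E)\le4^ne^{-(1-3\alpha_0)a_1n}.$$

Applying (2) and letting $n\to\infty$,

$$u\,Q_1^{\mathbf K}\ge(1-3\alpha_0)a_1-\log4 .$$

Since $\alpha_0a_1\to0$, this is (6). Jensen's inequality gives the lower bounds on the higher moments. ∎

*Proof of Corollary 3.1.* Let $\mathbf K$ consist of the protocols that process the given record. Relative entropy is the supremum over finite partitions, so $D_1^{\mathbf K}(t)=\mathbb E_1[\ell_t]$. Set $\mu_1=Q_1^{\mathbf K}$.

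For $0<R<R'<\mu_1$, Lemma 10 and (3) give, for some $c>0$ and large $t$,

$$P_1(\ell_t\le Rt)\le e^{-ct}+e^{-(R'-R)t}.\tag{C2}$$

For $R''>\mu_1$, we have $P_0(\ell_t\ge R''t)\le e^{-R''t}$, so $P_1(\ell_t\ge R''t)\to0$ by Lemma 9. Together these prove the convergence in probability.

For $t\ge a_1/R$, the event $\tau_{\rm s}>t$ implies $\ell_t\le Rt$. Integrating the tail bound (C2) gives $\mathbb E_1[\tau_{\rm s}^n]\le(a_1/R)^n+o(1)$. Let $R\uparrow\mu_1$. The matching lower bound, and optimality, follow from (6) and Jensen's inequality. ∎

*Proof of Corollary 3.2.* Purify $\sigma_0$ with a reference of the same dimension. Since every field is collected, the joint state of the reference, the system and the output is pure. The nonzero spectrum of $\rho_0^t$ is thus that of the reference and system together, whose state converges to a full-rank product state. For large $t$, all nonzero eigenvalues of $\rho_0^t$ therefore exceed some fixed $\lambda>0$.

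If the support of $\rho_1^t$ lay in that of $\rho_0^t$, we would have $D(\rho_1^t\|\rho_0^t)\le\log(1/\lambda)$. This is impossible for large $t$, because $Q_1>0$. Hence the projector onto $\ker\rho_0^t$ has positive probability under $h_1$ and zero probability under $h_0$. The same holds with the indices exchanged.

Alternate these two tests, idling for $w(1/2)$ before each, until one of them fires. By the restart property, the wrong test never fires and the number of rounds has a geometric tail. ∎
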